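\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\B}{\hat{\mathcal B}}

\title[Quasim\"obius equivalence of conformal deformations]{Quasim\"obius equivalence of conformal deformations, Gehring-Hayman densities, and $\p$-biLipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the identity map between two exponential conformal deformations of a geodesic metric space to be quasim\"obius. No hyperbolicity, properness, or rough starlikeness is assumed, and the exponents $\e,\e'$ are arbitrary. Whenever the map is quasim\"obius it has the control function $C\max\{t,t^{\e'/\e}\}$, and this is optimal. On a Gromov hyperbolic space we show that the Gehring-Hayman inequality for one such deformation implies it for every density with the same Harnack exponent, which answers a question of Butler, and we determine the exponents for which this happens. We also find the optimal quasim\"obius exponents for $\p$-biLipschitz maps between uniform spaces.
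\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims, both of which come from work of Butler \cite{Bu}. The main one is to decide exactly when two conformal deformations of a geodesic space, of the kind used in \cite{BHK} and \cite{Bu20} to uniformize Gromov hyperbolic spaces, are quasim\"obius to each other by the identity map. Butler gave a sufficient condition, and we replace it by a characterization that is valid in every geodesic space. The second aim is to find the best exponents in Butler's theorem that $\p$-biLipschitz maps between uniform spaces are quasim\"obius. Both problems are treated with the same auxiliary metric.

We begin with the second aim, as it needs fewer definitions. The notation $f \asymp_{C} g$ means $C^{-1}g \leq f \leq Cg$, and $f \doteq_{c} g$ means $|f-g| \leq c$. The \emph{cross-ratio} of a quadruple $Q=(x,y,z,w)$ of distinct points in a metric space $(\Omega,d)$ is
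\[
[Q]_{d} = \frac{d(x,z)d(y,w)}{d(x,y)d(z,w)}.
\]
A homeomorphism $f:(\Omega,d) \to (\Omega',d')$ is \emph{$\eta$-quasim\"obius} if $[f(Q)]_{d'} \leq \eta([Q]_{d})$ for every $Q$. Here the \emph{control function} $\eta$ is a homeomorphism of $[0,\infty)$. The inverse of $f$ then has the control function $1/\eta^{-1}(1/t)$. If $\Omega$ is incomplete, with completion $\bar\Omega$, then $d_{\Omega}(x)$ denotes the distance from $x$ to $\bar\Omega \setminus \Omega$.

\begin{defn}
Let $A \geq 1$. An incomplete metric space $\Omega$ is \emph{$A$-uniform} if $d_\Omega > 0$ on $\Omega$ and all $x,y \in \Omega$ are joined by a curve $\gamma:[0,\ell] \to \Omega$, parametrized by arclength, with
\[
\ell \leq Ad(x,y), \qquad \min\{s,\ell-s\} \leq Ad_{\Omega}(\gamma(s)) \quad (0 \leq s \leq \ell).
\]
We do not require local compactness. Given $L \geq 1$ and $0<\la<1$, a homeomorphism $f:\Omega \to \Omega'$ between uniform spaces is \emph{$\p$-biLipschitz with data $(L,\la)$} if
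\begin{equation}\label{plip}
\frac{d'(f(y),f(z))}{d_{\Omega'}(f(x))} \leq L\frac{d(y,z)}{d_{\Omega}(x)} \qquad \text{for } x \in \Omega, \ y,z \in B(x,\la d_{\Omega}(x)),
\end{equation}
and the same holds for $f^{-1}$.
\end{defn}

\begin{thm}\label{thm:plip}
A homeomorphism between $A$-uniform spaces that is $\p$-biLipschitz with data $(L,\la)$ is $\eta$-quasim\"obius with
\[
\eta(t) = C\max\{t^{AL},t^{1/(AL)}\}, \qquad C = C(A,L).
\]
For every $A \geq 1$ and $L > 1$ both exponents are best possible, even among locally compact spaces.
\end{thm}

For locally compact spaces and an unspecified $\eta$ this is \cite[Theorem 1.4]{Bu}, which was modeled on results of V\"ais\"al\"a \cite{V99} in Banach spaces. Guan, Ponnusamy, and Zhou \cite{GPZ} extended that theorem to locally quasisymmetric maps, again with an unspecified $\eta$.

We turn to the main aim. Let $X$ be a geodesic metric space, with distance written $|xy|$. For a continuous \emph{density} $\rho:X \to (0,\infty)$ put $\ell_{\rho}(\gamma) = \int_{\gamma}\rho\,ds$, and let $d_{\rho}(x,y)$ be the infimum of $\ell_\rho$ over rectifiable curves from $x$ to $y$. We call $\rho$ a \emph{Gehring-Hayman density}, or \emph{GH-density}, with constant $M$ if $\ell_{\rho}(\gamma) \leq Md_{\rho}(x,y)$ for all $x,y$ and every geodesic $\gamma$ from $x$ to $y$. We call it \emph{$\e$-Harnack} if $\log\rho$ is $\e$-Lipschitz.

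Let $\B(X)$ consist of the distance functions $b_{z}(x) = |xz|$, the Busemann functions $b_{\gamma}(x) = \lim_{t \to \infty}(|x\gamma(t)|-t)$ of geodesic rays $\gamma$, and the sums of these with constants. For $b \in \B(X)$ and $\e > 0$ the density $\rho_{\e,b} = e^{-\e b}$ is $\e$-Harnack. We denote the resulting metric by $d_{\e,b}$ and put $X_{\e,b} = (X,d_{\e,b})$. We also set
\[
(x|y)_{b} = \tfrac{1}{2}(b(x)+b(y)-|xy|), \qquad \theta_{\e,b}(x,y) = e^{-\e(x|y)_{b}}.
\]
In subscripts we abbreviate $b_z$ to $z$. A metric space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{hyp}
(x|y)_{z} \geq \min\{(x|w)_{z},(w|y)_{z}\}-\delta
\end{equation}
for all $x,y,z,w$, and \emph{Gromov hyperbolic} if this holds for some $\delta \geq 0$. For geodesic spaces this is quantitatively equivalent to the thin triangles condition used in \cite{Bu}.

Butler's main theorem \cite[Theorem 1.9]{Bu} shows that the identity map $X_{\e,b} \to X_{\e',b'}$ is quasim\"obius with $\eta(t) = C\max\{t^{\e'/\e},t^{\e/\e'}\}$. It assumes that $X$ is proper, Gromov hyperbolic, and roughly starlike from the basepoints of $b$ and $b'$, and that both densities are GH-densities. We remove all of these assumptions by using the following function.

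\begin{defn}
A \emph{chain} from $x$ to $y$ is a sequence $x = x_{0},\dots,x_{n} = y$ with $n \geq 1$. Its \emph{links} are the pairs $(x_{i-1},x_i)$. The \emph{defect} of $(\e,b)$ is the nonnegative function
\[
J_{\e,b}(x,y) = \frac{1}{\e}\log\frac{\theta_{\e,b}(x,y)}{\inf\sum_{i=1}^{n}\theta_{\e,b}(x_{i-1},x_{i})},
\]
where the infimum is over all chains in $X$ from $x$ to $y$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be any geodesic metric space, let $\e,\e' > 0$, and let $b,b' \in \B(X)$. The following are equivalent.
\begin{enumerate}
\item The identity map $X_{\e,b} \to X_{\e',b'}$ is quasim\"obius.
\item The function $J_{\e,b}-J_{\e',b'}$ is bounded on $X \times X$.
\item For some $C$ the identity map $X_{\e,b} \to X_{\e',b'}$ is $\eta$-quasim\"obius with
\begin{equation}\label{eta}
\eta(t) = C\max\{t,t^{\e'/\e}\}.
\end{equation}
\end{enumerate}
The control function in (1), the bound in (2), and the constant in (3) depend only on each other and on $\e,\e'$.
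\end{thm}

When $\e \neq \e'$, formula \eqref{eta} is a strict improvement on the control function of \cite{Bu}, since it replaces $t^{\e/\e'}$ by $t$. The uniformizations considered there all have bounded defect. Our next theorem describes this case.

\begin{thm}\label{thm:admissible}
Let $X$ be a geodesic metric space and let $\e > 0$. The following are equivalent, with constants that depend only on each other and on $\e$.
\begin{enumerate}
\item $X$ is Gromov hyperbolic and $\rho_{\e,b}$ is a GH-density for some $b \in \B(X)$.
\item $J_{\e,b}$ is bounded for some $b \in \B(X)$.
\item The functions $J_{\e,b}$, $b \in \B(X)$, have a common bound.
\item The densities $\rho_{\e,b}$, $b \in \B(X)$, are GH-densities with a common constant.
\item All $\e$-Harnack densities are GH-densities with a common constant.
\item The identity maps $X_{\e,b} \to X_{\e,b'}$, $b,b' \in \B(X)$, are quasim\"obius with a common control function.
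\end{enumerate}
If (1) holds with constants $\delta$ and $M$, then (5) holds with constant $C(\e\delta)M$.
\end{thm}

The implication (1)$\Rightarrow$(4) answers \cite[Question 1.15]{Bu} affirmatively. Hyperbolicity cannot be omitted from (1), by Example \ref{ex:quadrant}. We call $\e$ \emph{admissible} if these conditions hold, and we write $I(X)$ for the set of admissible exponents. Together the two theorems give a sharp form of Butler's quasim\"obius theorem, with a converse.

\begin{thm}\label{thm:sharp}
Let $X$ be a geodesic $\delta$-hyperbolic space on which one density $\rho_{\e_0,b_0}$ is a GH-density with constant $M$. Let $0 < \e \leq \e_0$, $\e' > 0$, and $b,b' \in \B(X)$.
\begin{enumerate}
\item If $\e' \leq \e_0$ then the identity map $X_{\e,b} \to X_{\e',b'}$ is quasim\"obius with control function \eqref{eta}, where $C = C(\delta,M,\e_0,\e,\e')$.
\item In general this map is quasim\"obius if and only if $\e' \in I(X)$.
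\item If $X$ is unbounded then every control function for this map satisfies $\eta(t) \geq c\max\{t,t^{\e'/\e}\}$ for some $c > 0$ and all $t \geq 0$.
\end{enumerate}
\end{thm}

The same estimates show that inversion and sphericalization, in the sense of \cite{BHX08}, interchange the bounded and unbounded uniformizations up to biLipschitz equivalence. Quasisymmetric and $\p$-biLipschitz equivalence were obtained in \cite[Theorem 1.11]{Bu}.

\begin{thm}\label{thm:inversion}
Let $\e \in I(X)$, let $z \in X$, and let $b = b_\gamma - b_\gamma(z)$ for a geodesic ray $\gamma$. Let $\omega$ be the endpoint of $\gamma$ in the completion of $X_{\e,z}$. Then for $x,y \in X$,
\begin{align*}
d_{\e,b}(x,y) &\asymp_{C} \frac{d_{\e,z}(x,y)}{d_{\e,z}(x,\omega)d_{\e,z}(y,\omega)}, \\
d_{\e,z}(x,y) &\asymp_{C} \frac{d_{\e,b}(x,y)}{(1+d_{\e,b}(x,z))(1+d_{\e,b}(y,z))},
\end{align*}
where $C$ depends only on $\e$ and the bound in Theorem \ref{thm:admissible}(3).
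\end{thm}

It remains to identify $I(X)$. Following Bonk and Foertsch \cite{BF06}, we call $X$ an \emph{$AC_{u}(-\e^{2})$-space} if there are $z \in X$ and $K \geq 1$ such that every chain satisfies
\begin{equation}\label{weak}
\theta_{\e,z}(x_{0},x_{n}) \leq Kn\max_{i}\theta_{\e,z}(x_{i-1},x_{i}).
\end{equation}
Let $\e_{*}(X)$ be the supremum of these $\e$, so that $-\e_*(X)^2$ is the \emph{asymptotic upper curvature} of $X$. We say that $X$ is \emph{roughly starlike} from $z$ if all points lie within a fixed distance of the union of the geodesic rays from $z$. A \emph{visual metric with parameter $\e$} on the Gromov boundary $\p X$ is a metric comparable to $\theta_{\e,z}$.

\begin{thm}\label{thm:range}
Let $X$ be a geodesic $\delta$-hyperbolic space.
\begin{enumerate}
\item Every $\e < \e_{*}(X)$ is admissible, and no $\e > \e_{*}(X)$ is admissible.
\item If $\e\delta \leq \log 2$ then every $\e$-Harnack density is a GH-density with a universal constant. For no number larger than $\log 2$ does this condition imply that $\e$ is admissible.
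\item If $X$ is proper and roughly starlike from a point, then $\e \in I(X)$ if and only if $\p X$ has a visual metric with parameter $\e$.
\item Both alternatives occur at $\e_*(X)$. We have $I(\mathbb{H}^{2}) = (0,1]$, and there is a proper, roughly starlike, geodesic $AC_{u}(-1)$-space $Y$ with $I(Y) = (0,1)$.
\end{enumerate}
\end{thm}

Part (2) gives the best value of the threshold $\e_0(\delta)$ in the Gehring-Hayman theorem of Bonk, Heinonen, and Koskela \cite[Theorem 5.1]{BHK}, provided that one does not insist on their constant $M = 20$.

Several related results are known. Uniformization by Busemann functions was developed independently by Zhou, Ponnusamy, and Rasila \cite{ZPR}. Butler \cite{Bu20} showed that the GH property of $\rho_{\e,b}$ persists when $\e$ is decreased and that it holds for $\e = 1$ in CAT$(-1)$ spaces, and he used \cite{BF06} to show that it fails for $\e > 1$ in real hyperbolic space. For distance functions on proper roughly starlike hyperbolic spaces, Rogovin, Shibahara, and Zhou \cite{RSZ} proved that the GH property is equivalent to uniformity of $X_{\e,z}$. They also computed the critical exponent for the model spaces and, using \cite{BBS}, for certain hyperbolic fillings. Lindquist and Shanmugalingam \cite{LS20} proved that uniformity of $X_{\e,z}$ is preserved by rough isometries. The arguments for parts (1) and (3) of Theorem \ref{thm:range} adapt the comparison between \eqref{weak} and visual metrics in \cite[Theorem 1.5]{BF06}.

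Section \ref{sec:hyp} introduces the auxiliary metric and relates it to cross-ratios. Section \ref{sec:conf} computes it for conformal deformations. In Section \ref{sec:GH} we study the Gehring-Hayman inequality, and in Section \ref{sec:qh} we treat uniform spaces. The theorems above are proved in Section \ref{sec:main}.

\section{Hyperbolic metric spaces}\label{sec:hyp}

\subsection{Standard facts}
We write $c$ for additive constants and $C$ for multiplicative ones; they may change from line to line. We will use the following facts.

\begin{enumerate}
\item[(F1)] If each side of each triangle in a geodesic space lies within distance $r$ of the other two, then the space is $c(r)$-hyperbolic. In a geodesic $\delta$-hyperbolic space each side of a triangle contains a point within $c(\delta)$ of both other sides \cite[III.H.1.17, III.H.1.22]{BH99}.
\item[(F2)] Every $\delta$-hyperbolic metric space embeds isometrically in a geodesic $\delta$-hyperbolic space \cite[Theorem 4.1]{BoS00}. In the latter, the Hausdorff distance between a quasigeodesic segment and a geodesic with the same endpoints is bounded in terms of $\delta$ and the quasigeodesic constants \cite[III.H.1.7]{BH99}.
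\item[(F3)] In a $\delta$-hyperbolic space the product $(\cdot|\cdot)_z$ extends to $X \cup \p X$. The extension satisfies \eqref{hyp} with a constant $c(\delta)$, and agrees up to $c(\delta)$ with the upper and lower limits of the products along approximating sequences \cite[Section 2.2]{BS07}.
\item[(F4)] Let $q \geq 0$ be a symmetric function that vanishes exactly on the diagonal and satisfies $q(x,y) \leq 2\max\{q(x,w),q(w,y)\}$. Then $q(x_0,x_n) \leq 4\sum_i q(x_{i-1},x_i)$ for every chain \cite{Fr37}.
\end{enumerate}

\subsection{Weights}
A \emph{weight} on a metric space $(\Omega,d)$ is a $1$-Lipschitz function $h:\Omega \to (0,\infty)$. Given a weight we put
\begin{equation}\label{defu}
D(x,y) = d(x,y)+h(x)+h(y), \qquad u(x,y) = \log\frac{D(x,y)^{2}}{4h(x)h(y)}.
\end{equation}
Note that $D$ satisfies the triangle inequality. The function $u$ is a variant, due to Nikolov and Andreev \cite{NA17}, of Ibragimov's hyperbolization \cite{Ib11}; see \cite{Z26} for its use in the study of uniform spaces. We include the short proof of its basic properties.

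\begin{lem}\label{lem:u}
The function $u$ is a $(\log 4)$-hyperbolic metric on $\Omega$.
\end{lem}

\begin{proof}
Clearly $u$ is symmetric and nonnegative, and it vanishes exactly on the diagonal. Since $D(x,p)$ and $D(p,y)$ are at least $2h(p)$,
\[
D(x,p)D(p,y) \geq 2h(p)\big(D(x,p)+D(p,y)-2h(p)\big) \geq 2h(p)D(x,y).
\]
This is the triangle inequality for $u$. Next recall that \eqref{hyp} is equivalent to the four-point inequality
\begin{equation}\label{four}
|xz|+|yw| \leq \max\{|xy|+|zw|,|xw|+|yz|\}+2\delta.
\end{equation}
To check it for $u$ we may assume by symmetry that $D(x,y)$ is the least of $D(x,y)$, $D(y,z)$, $D(z,w)$, $D(w,x)$. Then $D(x,z) \leq 2D(y,z)$ and $D(y,w) \leq 2D(x,w)$, which gives \eqref{four} with $\delta = \log 4$.
\end{proof}

\subsection{Cross-differences}
For $Q = (x,y,z,w)$ and a metric $v$ put
\[
\langle Q\rangle_{v} = \tfrac{1}{2}\big(v(x,z)+v(y,w)-v(x,y)-v(z,w)\big).
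\]
The weights cancel in $\langle Q\rangle_u$. Using the cross-ratio notation for any symmetric function, we therefore have
\begin{equation}\label{split}
\log[Q]_{d} = \langle Q\rangle_{u}+\log[Q]_{d/D}.
\end{equation}
The next lemma refines the case analysis in the proof of \cite[Proposition 6.3]{Bu}.

\begin{lem}\label{lem:compare}
Let $d,d'$ be metrics on $\Omega$ with weights $h,h'$, and define $D,u$ and $D',u'$ by \eqref{defu}. Suppose that a metric $k$ and a constant $H \geq 1$ satisfy
\[
u \leq Hk, \qquad d/D \asymp_{H} \min\{1,k\} \asymp_{H} d'/D'.
\]
Let $0 < \alpha \leq 1 \leq \beta$ and $\varphi(s) = \max\{\alpha s,\beta s\}$. If $\langle Q\rangle_{u'} \leq \varphi(\langle Q\rangle_{u})+c$, then
\[
[Q]_{d'} \leq C\max\{[Q]_{d}^{\alpha},[Q]_{d}^{\beta}\}, \qquad C = C(H,\beta,c).
\]
\end{lem}

\begin{proof}
Put $a = \langle Q\rangle_{u}$ and $g = \log[Q]_{\min\{1,k\}}$. The function $\varphi$ is $\beta$-Lipschitz and $\varphi(s) \geq s$. By \eqref{split} it suffices to prove
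\begin{equation}\label{phi}
\varphi(a)+g \leq \varphi(a+g)+2\beta H.
\end{equation}
If $ag \geq 0$ then $\varphi(a+g) = \varphi(a)+\varphi(g)$, and \eqref{phi} follows. If $g < 0 < a$ then $k(x,z) < 1$ or $k(y,w) < 1$. The triangle inequality gives $a \leq \min\{u(x,z),u(y,w)\}$, so $a \leq H$. In the same way $a < 0 < g$ implies $a \geq -H$. In these two cases $\varphi(a)+g \leq \beta H+\varphi(g) \leq \varphi(a+g)+2\beta H$.
\end{proof}

\section{Conformal deformations}\label{sec:conf}

In this section $X$ is an arbitrary geodesic space, and all constants depend only on $\e$. Let $\rho$ be an $\e$-Harnack density and put
\[
\theta(x,y) = \sqrt{\rho(x)\rho(y)}\,e^{\e|xy|/2}.
\]
For $\rho = \rho_{\e,b}$ this is $\theta_{\e,b}$. We have
\begin{equation}\label{theta}
\rho(x) \leq \theta(x,y) \leq e^{\e|xy|}\rho(x).
\end{equation}
At arclength $s$ along any curve from $x$ the density is at least $\rho(x)e^{-\e s}$. Along a geodesic $\gamma$ from $x$ to $y$ it is at most $\min\{\rho(x)e^{\e s},\rho(y)e^{\e(|xy|-s)}\}$, and the maximum of this function is $\theta(x,y)$. Integration gives
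\begin{gather}
\rho(x)(1-e^{-\e|xy|}) \leq \e d_{\rho}(x,y) \leq \e\ell_{\rho}(\gamma) \leq \rho(x)(e^{\e|xy|}-1), \label{harnack}\\
\e\ell_{\rho}(\gamma) \leq 2\theta(x,y)-\rho(x)-\rho(y). \label{tent}
\end{gather}
In particular $d_\rho$ induces the topology of $X$, and
\begin{equation}\label{localGH}
\ell_{\rho}(\gamma) \leq e^{\e|xy|}d_{\rho}(x,y).
\end{equation}

By \eqref{harnack} we have $\rho(x)-\rho(y) \leq \e d_\rho(x,y)$. Thus $h = \rho/\e$ is a weight on $(X,d_{\rho})$. Define $D$ and $u$ by \eqref{defu} and let $U = u/\e$. When $\rho = \rho_{\e,b}$ we write $D_{\e,b}$ and $U_{\e,b}$. From \eqref{tent} and \eqref{harnack},
\begin{equation}\label{basic}
\e D \leq 2\theta, \qquad U(x,y) \leq |xy|, \qquad \frac{d_{\rho}(x,y)}{D(x,y)} \asymp_{C} \min\{1,|xy|\}.
\end{equation}

\begin{lem}\label{lem:formula}
For $b \in \B(X)$ we have $D_{\e,b} \asymp_{C} \theta_{\e,b}e^{-\e J_{\e,b}}$. Consequently
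\begin{align}
U_{\e,b}(x,y) &\doteq_{c} |xy|-2J_{\e,b}(x,y), \label{UJ}\\
d_{\e,b}(x,y) &\asymp_{C} \theta_{\e,b}(x,y)e^{-\e J_{\e,b}(x,y)}\min\{1,|xy|\}. \label{dJ}
\end{align}
\end{lem}

\begin{proof}
We omit the subscripts. By definition $\theta e^{-\e J}$ is the infimum of the sums $\sum\theta(x_{i-1},x_{i})$. The triangle inequality for $D$ and \eqref{basic} give
\begin{equation}\label{Dchain}
\e D(x_0,x_n) \leq 2\sum_{i}\theta(x_{i-1},x_{i}).
\end{equation}
For the converse let $\sigma$ be a rectifiable curve from $x$ to $y$. If its length is at most $1$, then $\theta(x,y) \leq e^{\e}\rho(x)$. Otherwise cut it into subcurves $\sigma_{i}$ with lengths in $[\frac12,1]$ and endpoints $x_{i-1},x_{i}$. Then
\[
\theta(x_{i-1},x_{i}) \leq e^{\e}\rho(x_{i-1}) \leq 2e^{2\e}\ell_{\rho}(\sigma_{i}).
\]
In either case some chain has sum at most $C(\ell_{\rho}(\sigma)+\rho(x))$. This proves the first claim. The other two follow from \eqref{defu} and \eqref{basic}.
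\end{proof}

The metric $U_{\e,b}$ can be far smaller than the metric of $X$. The key to Theorem \ref{thm:main} is that each $U_{\e,b}$-distance is nevertheless accounted for by two geodesics of $X$ and one jump of bounded $U_{\e,b}$-size.

\begin{lem}\label{lem:descent}
Let $b \in \B(X)$ and $x,y \in X$. There are $x_{*},y_{*} \in X$ such that
\[
|xx_{*}|+|yy_{*}| \leq U_{\e,b}(x,y)+c, \qquad U_{\e,b}(x_{*},y_{*}) \leq c.
\]
\end{lem}

\begin{proof}
Choose $z \in X$ with $|vz| \leq b(v)-b(z)+1$ for $v = x,y$. If $b$ is a translate of a distance function then its basepoint will do, and if $b$ is a translate of $b_\gamma$ then we take $z = \gamma(t)$ with $t$ large. Define $r$ by $e^{-\e r} = \e D(x,y)$. Then $r \leq \min\{b(x),b(y)\}$ and
\begin{equation}\label{level}
U(x,y) = b(x)+b(y)-2r-\e^{-1}\log 4.
\end{equation}
If $r \leq b(z)$ we set $x_{*} = y_{*} = z$. Then $|vv_*| \leq b(v)-r+1$ for $v = x,y$, and we are done by \eqref{level}.

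If $r > b(z)$, let $v_{*}$ be a point with $b(v_{*}) = r$ on a geodesic from $v$ to $z$. Since $|v_{*}z| \geq r-b(z)$, we again have $|vv_{*}| \leq b(v)-r+1$, which gives the first inequality. It also gives $(v|v_{*})_{b} \geq r-\frac12$, and so $\e D(v,v_{*}) \leq 2e^{\e/2}e^{-\e r}$ by \eqref{basic}. Hence
\[
\e D(x_{*},y_{*}) \leq (1+4e^{\e/2})e^{-\e r}.
\]
As $\rho(x_{*}) = \rho(y_{*}) = e^{-\e r}$, the second inequality follows.
\end{proof}

We record two further properties of the defect:
\begin{equation}\label{Jprops}
J_{\e,x}(x,y) = 0, \qquad J_{\e,b} \leq J_{\e',b} \quad \text{if } \e \leq \e'.
\end{equation}
The first holds because $\theta_{\e,x}(x,\cdot) \equiv 1$. The second holds because $(\sum a_{i}^{\e})^{1/\e}$ is nonincreasing in $\e$ when all $a_i > 0$.

\begin{ex}\label{ex:plane}
Let $X = \mathbb{H}^{2}$, $z \in X$, and $\e > 1$. As observed in \cite{RSZ}, the circle of radius $R$ about $z$ has $\rho_{\e,z}$-length $2\pi e^{-\e R}\sinh R$, which tends to $0$. Join $x$ to $y$ by two radial segments and an arc of this circle. Letting $R \to \infty$ gives $\e d_{\e,z}(x,y) \leq \rho_{\e,z}(x)+\rho_{\e,z}(y)$. Hence
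\[
U_{\e,z}(x,y) \doteq_c \big||xz|-|yz|\big|.
\]
By \eqref{UJ} the defects $J_{\e,z}$ with $\e > 1$ are unbounded, but any two of them have bounded difference. Theorem \ref{thm:main} thus shows that the spaces $X_{\e,z}$, $\e > 1$, are quasim\"obius to one another, although none of these exponents is admissible.
\end{ex}

\section{Gehring-Hayman densities}\label{sec:GH}

A bound $\e J_{\e,b} \leq \log N$ says exactly that every chain satisfies
\begin{equation}\label{strong}
\theta_{\e,b}(x_{0},x_{n}) \leq N\sum_{i=1}^{n}\theta_{\e,b}(x_{i-1},x_{i}).
\end{equation}
Each $b \in \B(X)$ is a pointwise limit of translates of distance functions. So if \eqref{hyp} or \eqref{strong} holds for all distance functions with one constant, it holds for all $b \in \B(X)$ with that constant. Expanding the Gromov products gives, for $b \in \B(X)$ and $z \in X$,
\begin{equation}\label{invert}
\theta_{\e,z}(x,y) = \frac{\rho_{\e,b}(z)\theta_{\e,b}(x,y)}{\theta_{\e,b}(x,z)\theta_{\e,b}(y,z)}.
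\end{equation}

In the next two subsections we take $\e = 1$ and drop it from the notation. The general case follows on multiplying the metric of $X$ by $\e$, which replaces $\delta$ by $\e\delta$ and leaves GH constants unchanged.

\subsection{Changing the basepoint}
Formula \eqref{invert} is an inversion, and the proof below follows the argument for metric inversions in \cite[Lemma 3.2]{BHX08}.

\begin{prop}\label{prop:base}
Suppose that $b \in \B(X)$ satisfies \eqref{strong} with constant $N$, and that $K \geq 1$ satisfies $\theta_{b}(x,y) \leq K\max\{\theta_{b}(x,w),\theta_{b}(w,y)\}$ for all $x,y,w$. Then every $b' \in \B(X)$ satisfies \eqref{strong} with constant $K^{3}N$.
\end{prop}

One can always take $K = 2N$, and one can take $K = e^{\delta}$ if $X$ is $\delta$-hyperbolic.

\begin{proof}
It is enough to treat $b' = b_{z}$, and we may assume that $b(z) = 0$. Put $r(x) = \theta_{b}(x,z)$, so that $\theta_{z}(x,y) = \theta_{b}(x,y)/(r(x)r(y))$. Consider a chain from $x$ to $y$, oriented so that $r(x) \leq r(y)$, and let $S = \sum\theta_{z}(x_{i-1},x_{i})$. If $r(x_{i}) \leq Kr(x)$ for all $i$, then
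\[
S \geq \frac{\theta_{b}(x,y)}{NK^{2}r(x)^{2}} \geq \frac{\theta_{z}(x,y)}{NK^{2}}.
\]
Otherwise let $j$ be the first index with $r(x_{j}) > Kr(x)$. From $r(x_{j}) \leq K\max\{\theta_{b}(x_{j},x),r(x)\}$ we get $\theta_{b}(x,x_{j}) \geq r(x_{j})/K$. For $i \leq j$ we have $r(x_{i-1})r(x_{i}) \leq Kr(x)r(x_{j})$. The first $j$ links therefore give
\[
S \geq \frac{\theta_{b}(x,x_{j})}{NKr(x)r(x_{j})} \geq \frac{1}{NK^{2}r(x)}.
\]
Finally $\theta_{b}(x,y) \leq Kr(y)$, so $\theta_{z}(x,y) \leq K/r(x) \leq K^3NS$.
\end{proof}

\subsection{Chains and geodesics}
We will use a standard estimate for the lowest point of a geodesic.

\begin{lem}\label{lem:low}
Let $X$ be geodesic and $\delta$-hyperbolic, and let $b \in \B(X)$. If $\gamma:[0,|xy|] \to X$ is a geodesic from $x$ to $y$, then the point $p = \gamma(b(x)-(x|y)_{b})$ satisfies
\[
b(p) \leq (x|y)_{b}+2\delta.
\]
If $\rho_b$ is a GH-density with constant $M$, then \eqref{strong} holds with $N = 2e^{2\delta}M$.
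\end{lem}

\begin{proof}
We have $|xp| = b(x)-(x|y)_b$ and $|py| = b(y)-(x|y)_b$. Hence $(x|p)_{b}$ and $(p|y)_{b}$ both equal $\frac12(b(p)+(x|y)_{b})$, and the first claim follows from \eqref{hyp} for $b$. Since $\rho_b$ is $1$-Lipschitz for $d_b$, the GH property then gives
\[
e^{-2\delta}\theta_{b}(x,y) \leq \rho_{b}(p) \leq \rho_{b}(x)+\ell_{\rho_{b}}(\gamma) \leq MD_{b}(x,y).
\]
Now apply \eqref{Dchain}.
\end{proof}

\begin{prop}\label{prop:harnack}
Let $X$ be geodesic and $\delta$-hyperbolic, and suppose that all distance functions satisfy \eqref{strong} with constant $N$. Then every $1$-Harnack density $\rho$ is a GH-density with constant $C(\delta)N$.
\end{prop}

\begin{proof}
Let $\gamma:[0,T] \to X$ be a geodesic from $x$ to $y$, and let $\sigma$ be any rectifiable curve from $x$ to $y$. By \eqref{localGH} we may assume that $T \geq 1+\delta$. Choose $0 = s_{0} < \dots < s_{n} = T$ with $1+\delta \leq s_{i}-s_{i-1} \leq 2+2\delta$. The function
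\[
\pi(v) = (v|y)_{x} = |xv|-(x|y)_{v}
\]
is $1$-Lipschitz, with $\pi(x) = 0$ and $\pi(y) = T$. Let $\sigma_{i}$ be the part of $\sigma$ between the first time that $\pi = s_{i-1}$ and the first time that $\pi = s_{i}$. These subcurves have nonoverlapping parameter intervals.

Fix $i$, let $v,w$ be the endpoints of $\sigma_i$ in order, and put $\Lambda = s_{i}-s_{i-1}$. Then $|vw| \geq \Lambda \geq 1$. Since $|xw|+|vy|-|xv|-|wy| = 2\Lambda > 2\delta$, inequality \eqref{four} forces
\[
|vw| \geq |xw|+|vy|-T-2\delta = \Lambda+(x|y)_{v}+(x|y)_{w}-2\delta.
\]
Lemma \ref{lem:low}, applied to $b_{v}$ and $b_{w}$, gives
\[
|v\gamma(s_{i-1})| \leq (x|y)_{v}+2\delta, \qquad |w\gamma(s_{i})| \leq (x|y)_{w}+2\delta.
\]
Hence $(v|w)_{p} \leq 3\delta$ for every $p$ on $\gamma_{i} = \gamma|_{[s_{i-1},s_{i}]}$. By \eqref{dJ} it follows that $d_{p}(v,w) \geq (Ce^{3\delta}N)^{-1}$.

Take $p$ to be a point where $\rho$ is largest on $\gamma_{i}$. The Harnack condition gives $\rho \geq \rho(p)\rho_{p}$ on $X$, and so
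\[
\ell_{\rho}(\sigma_{i}) \geq \rho(p)d_{p}(v,w) \geq \frac{\ell_{\rho}(\gamma_{i})}{(2+2\delta)Ce^{3\delta}N}.
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{prop}\label{prop:thin}
Let $X$ be geodesic. If all the densities $\rho_{z}$, $z \in X$, are GH-densities with constant $M$, then $X$ is $c(M)$-hyperbolic.
\end{prop}

\begin{proof}
Let $p$ be a point on one side of a geodesic triangle, at distance $r \geq 1$ from the union of the other two sides. The side containing $p$ has $\rho_{p}$-length at least $2(1-e^{-1}) > 1$. Let $\tau$ be another side, parametrized by arclength so that $\tau(0)$ is nearest to $p$, and let $r' = |p\tau(0)| \geq r$. Then
\[
|p\tau(s)| \geq \max\{r',|s|-r'\} \geq r/2+|s|/4.
\]
Thus $\ell_{\rho_{p}}(\tau) \leq 8e^{-r/2}$. The GH property of $\rho_p$ gives $1 \leq 16Me^{-r/2}$, and (F1) applies.
\end{proof}

One basepoint does not suffice in this proposition.

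\begin{ex}\label{ex:quadrant}
Let $X$ be the square grid graph on $\{(i,j) \in \Z^2: i,j \geq 0\}$. Call $i+j$ the level of a vertex, and give each edge between levels $n$ and $n+1$ the length $1+2^{-n}$. This space is biLipschitz to the usual grid on the quadrant, so it is not Gromov hyperbolic. Let $z = (0,0)$. Then $b_{z}$ increases at unit speed along each edge in the direction of increasing level.

A geodesic between vertices never descends an edge and then ascends one. Indeed these would be two sides of a grid square whose other two sides are shorter. So $b_z$ first increases and then decreases along such a geodesic. An arbitrary geodesic $\gamma$ from $x$ to $y$ differs from one of these by at most two parts of edges, and therefore
\[
\ell_{\rho_{\e,z}}(\gamma) \leq C(\e)\max\{\rho_{\e,z}(x),\rho_{\e,z}(y)\}.
\]
Using \eqref{harnack} when $|xy| \geq 1$ and \eqref{localGH} otherwise, we see that $\rho_{\e,z}$ is a GH-density for every $\e > 0$.
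\end{ex}

\subsection{The critical exponent}
We now compare \eqref{weak} and \eqref{strong}. The two lemmas below are versions of the two halves of \cite[Theorem 1.5]{BF06}.

\begin{lem}\label{lem:weakstrong}
If \eqref{weak} holds for $(\e,z)$ and $0 < \e' < \e$, then \eqref{strong} holds for $(\e',b_z)$ with some constant.
\end{lem}

\begin{proof}
Put $\alpha = \e'/\e$ and $\theta = \theta_{\e',z}$. Choose an integer $N \geq 2$ with $(2KN)^{\alpha} \leq N$. We prove \eqref{strong} with this $N$ by induction on $n$, the case $n = 1$ being clear. Let $S_{i}$ be the sum of $\theta$ over the first $i$ links and let $S = S_{n}$. Mark the $i$th link if $(S_{i-1},S_{i}]$ contains one of the numbers $S/N,\dots,(N-1)S/N$. At least one and at most $N-1$ links are marked. The others form at most $N$ consecutive blocks, each with sum at most $S/N$. By induction $\theta \leq S$ on the pair of endpoints of each block. Replacing each block by one link, we get a chain of fewer than $2N$ links, with $\theta \leq S$ on each. Then \eqref{weak} gives $\theta(x_{0},x_{n}) \leq (2KN)^{\alpha}S \leq NS$.
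\end{proof}

\begin{lem}\label{lem:boundary}
Let $X$ be proper, geodesic, Gromov hyperbolic, and roughly starlike from $z$. Each of \eqref{weak} and \eqref{strong} holds for $\theta_{\e,z}$ on $X$ if and only if it holds, with a possibly different constant, on $\p X$.
\end{lem}

\begin{proof}
Write $\theta = \theta_{\e,z}$ and $\rho = \rho_{\e,z}$. Both inequalities pass from $X$ to $\p X$ by (F3). For the converse, let $\xi_{x} \in \p X$ be the endpoint of a ray from $z$ that passes within a fixed distance of $x$. Then $\theta(x,\xi_{x}) \leq C\rho(x)$. By (F3) and \eqref{theta},
\[
\theta(\xi_{x},\xi_{y}) \leq C\theta(x,y), \qquad \theta(x,y) \leq C\max\{\rho(x),\rho(y),\theta(\xi_{x},\xi_{y})\}.
\]
Given a chain $(x_i)$ in $X$, apply the boundary inequality to the chain $(\xi_{x_{i}})$. The claim follows because $\rho(x_{0}) \leq \theta(x_{0},x_{1})$ and $\rho(x_{n}) \leq \theta(x_{n-1},x_{n})$.
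\end{proof}

Lemma \ref{lem:weakstrong} is false for $\e' = \e$.

\begin{ex}\label{ex:cantor}
For an integer $m \geq 3$ let $Z_{m}$ be the set of numbers in $[0,1]$ that have a base $m$ expansion without the digit $1$. Define $a_{m} \in (0,1)$ by $m^{a_m} = 2$. Let $Z$ be the disjoint union of the sets $Z_{m}$ and a one-point set $Z_{\infty}$. Define a symmetric function $q$, zero on the diagonal, by
\[
q(s,t) = \begin{cases} 2^{-m}|s-t|^{1+a_{m}}, & s,t \in Z_{m},\\ 2^{-m}, & s \in Z_{m},\ t \in Z_{m'},\ m < m' \leq \infty.\end{cases}
\]
Then $(Z,\sqrt{q})$ is a compact metric space.

We claim that $q$ satisfies \eqref{weak} with $K = 8$. If a chain is not contained in one of the sets $Z_m$, then $q$ is at least as large on one of its links as on its pair of endpoints. So consider a chain of $n$ links in $Z_{m}$ from $s$ to $t > s$, and let $l$ be the Euclidean length of its longest link. The interval $[s,t]$ contains an $m$-adic interval of length at least $(t-s)/(2m)$. It therefore contains an open interval disjoint from $Z_{m}$ of length at least $(t-s)/(2m^{2})$. Thus $t-s \leq 2m^{2}l$, and also $t-s \leq nl$. The claim follows from
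\[
(t-s)^{1+a_{m}} \leq nl(2m^{2}l)^{a_{m}} \leq 8nl^{1+a_{m}}.
\]

On the other hand $q$ does not satisfy \eqref{strong}. Join $0$ to $1$ in $Z_{m}$ through the endpoints of the $(m-1)^{j}$ intervals that remain at the $j$th stage of its construction. The sum of $q$ over this chain, divided by $q(0,1)$, is
\[
(m-1)^{j}(2m)^{-j}+\sum_{i=1}^{j}(m-1)^{i-1}(2m)^{-i} \leq 2^{-j}+\frac{1}{m}.
\]
This can be made arbitrarily small.

Every compact metric space is, with its given metric as a visual metric, the boundary of a proper, geodesic, roughly starlike hyperbolic space, namely a hyperbolic filling \cite[Chapter 6]{BS07}, \cite{BBS}. Let $Y$ be such a space for $(Z,\sqrt q)$, rescaled so that the visual parameter is $\frac12$. Then $\theta_{1,z} \asymp q$ on $\p Y$. By Lemma \ref{lem:boundary}, $Y$ is an $AC_{u}(-1)$-space on which $J_{1,z}$ is unbounded.
\end{ex}

\section{Quasihyperbolization}\label{sec:qh}

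Let $(\Omega,d)$ be $A$-uniform. We use the weight $h = d_{\Omega}$ in \eqref{defu}. The \emph{quasihyperbolic metric} $k(x,y)$ is the infimum of the quasihyperbolic lengths $\int_{\gamma}ds/h$ of rectifiable curves from $x$ to $y$. Comparisons between $k$ and metrics like $u$ are well known (see \cite[Chapter 2]{BHK}, \cite{Z26}), but we need the exact multiplicative constants.

\begin{lem}\label{lem:ku}
We have $u \leq k \leq Au+c(A)$ and $d/D \asymp_{6A} \min\{1,k\}$.
\end{lem}

\begin{proof}
At arclength $s$ along a curve of length $\ell$ from $x$ to $y$ we have $h \leq \min\{h(x)+s,h(y)+\ell-s\}$. The quasihyperbolic length of the curve is therefore at least
\[
\log\frac{(\ell+h(x)+h(y))^{2}}{4h(x)h(y)} \geq u(x,y).
\]
Using only $h \leq h(x)+s$, we also get $k \geq \log(1+d/D) \geq d/(2D)$.

Now take a curve as in the definition of uniformity. On its first half $h \geq \max\{h(x)-s,s/A\}$. Splitting the integral at $s = h(x)/2$ shows that this half has quasihyperbolic length at most $\log 2+A\log(AD(x,y)/h(x))$. Adding the bound for the other half gives $k \leq Au+c(A)$.

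If $d(x,y) \leq h(x)/(2A)$, then $h \geq h(x)/2$ on the whole curve and $D(x,y) \leq 3h(x)$. Hence $k(x,y) \leq 6Ad(x,y)/D(x,y)$. Otherwise $D(x,y) \leq 2d(x,y)+2h(x) \leq 6Ad(x,y)$. This proves the last claim.
\end{proof}

Call $\gamma:[0,T] \to \Omega$ a \emph{short arc} if $|s-t|-1 \leq k(\gamma(s),\gamma(t)) \leq |s-t|$ for all $s,t$. Any two points $x,y$ are joined by one: take a curve of quasihyperbolic length at most $k(x,y)+1$, parametrized by that length. The next lemma is a form of the usual argument that quasi-isometries control cross-differences \cite[Section 5]{BoS00}, \cite[Theorem 4.4.1]{BS07}.

\begin{lem}\label{lem:centers}
Let $v_1,v_2$ be $\delta$-hyperbolic metrics on $\Omega$ with $H^{-1}k-H \leq v_{i} \leq Hk$. For each quadruple $Q$ there are $p,q \in \Omega$ and $\sigma \in \{-1,1\}$ such that
\[
\langle Q\rangle_{v_{i}} \doteq_{c} \sigma v_{i}(p,q) \quad (i = 1,2), \qquad c = c(\delta,H).
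\]
\end{lem}

\begin{proof}
Let $v$ denote either metric. Short arcs are quasigeodesics for $v$. By (F2),
\begin{equation}\label{additive}
v(x,y) \doteq_{c} v(x,p)+v(p,y)
\end{equation}
whenever $p$ is within a bounded distance of a short arc from $x$ to $y$. Note that a bound on a distance in one of $k,v_1,v_2$ gives a bound in the other two.

Let $Q = (x,y,z,w)$ and fix a short arc $\gamma$ from $x$ to $w$. By (F1) and (F2) for $v_1$, there is a point $p$ on $\gamma$ within bounded distance of short arcs from $y$ to $x$ and from $y$ to $w$. Choose $q$ on $\gamma$ in the same way for $z$. Then \eqref{additive} gives
\[
v(y,w)-v(x,y) \doteq_{c} v(x,w)-2v(x,p), \qquad v(x,z)-v(z,w) \doteq_{c} 2v(x,q)-v(x,w).
\]
Hence $\langle Q\rangle_{v} \doteq_{c} v(x,q)-v(x,p)$. Subarcs of $\gamma$ are short arcs, so one more use of \eqref{additive} proves the lemma, with $\sigma = 1$ if $p$ precedes $q$ on $\gamma$ and $\sigma = -1$ otherwise.
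\end{proof}

\begin{ex}\label{ex:tree}
For $A \geq 1$ and $r > 1$ let $\Omega(A,r)$ be the following metric tree. Start with the ray $(0,\infty)$, and at each point $r^{n}$, $n \in \Z$, attach a half-open segment of length $r^{n}/A$ by its closed end. This space is locally compact. Its completion adds $0$ and the missing ends of the segments. On the ray,
\begin{equation}\label{treeh}
s/A \leq d_{\Omega}(s) \leq \min\{s,\ s/A+(r-1)s\},
\end{equation}
and on a segment $d_\Omega$ is the distance to its missing end.

The space is $A$-uniform. Indeed, orient an arc so that it moves along the ray in the increasing direction. On reaching a point $s$ of the ray it has covered a length at most $s \leq Ad_{\Omega}(s)$. At a point $p$ of a segment, one of the two subarcs determined by $p$ lies between $p$ and the missing end, so its length is at most $d_{\Omega}(p)$.

Let $L > 1$ and $A \leq \beta < AL$. Define $f:\Omega(A,r) \to \Omega' = \Omega(1,r^{\beta})$ by $f(s) = s^{\beta}$ on the ray, and extend it affinely from segments onto segments. Both spaces are $A$-uniform. The map preserves quasihyperbolic length on the segments, and multiplies it by $\beta d_{\Omega}(s)/s$ on the ray. By \eqref{treeh} this factor lies in $[1,H]$, where $H = \beta(A^{-1}+r-1)$. Choose $r$ so close to $1$ that $H < L$.

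The ball $B(x,\la d_{\Omega}(x))$ is convex. On it $d_{\Omega} \geq (1-\la)d_{\Omega}(x)$ and $k(x,\cdot) \leq \la/(1-\la)$. Since $\log d_{\Omega'}$ is $1$-Lipschitz in the quasihyperbolic metric, we also have $d_{\Omega'} \circ f \leq e^{H\la/(1-\la)}d_{\Omega'}(f(x))$ there. Integrating along arcs gives \eqref{plip} with the constant $He^{H\la/(1-\la)}/(1-\la)$, and the same argument applies to $f^{-1}$. So $f$ is $\p$-biLipschitz with data $(L,\la)$ for small $\la$.

For $t \neq 1$ the cross-ratio of the quadruple $(s,1,t,1/s)$ on the ray tends to $t$ as $s \to 0$, and that of its image tends to $t^{\beta}$. Every control function of $f$ is therefore at least $t^{\beta}$, and every control function of $f^{-1}$ is at least $t^{1/\beta}$.
\end{ex}

\section{The main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $U = U_{\e,b}$ and $U' = U_{\e',b'}$. By \eqref{UJ}, condition (2) is quantitatively equivalent to $U \doteq U'$.

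Suppose that this holds. The metrics $u = \e U$ and $u' = \e'U'$ then satisfy $\langle Q\rangle_{u'} \doteq (\e'/\e)\langle Q\rangle_{u}$. By \eqref{basic} we may apply Lemma \ref{lem:compare} with $k(x,y) = |xy|$, $\alpha = \min\{1,\e'/\e\}$, and $\beta = \max\{1,\e'/\e\}$. This gives (3), which trivially implies (1).

Now suppose that the identity map is $\eta$-quasim\"obius. Given $x,y$ with $|xy| \geq 3$, let $x_{1},y_{1}$ be the points at distance $1$ from $x$ and $y$ on a geodesic between them, and put $Q = (x,x_{1},y,y_{1})$. These four points are at mutual distance at least $1$, while $U(x,x_{1}) \leq 1$ and $U(y,y_{1}) \leq 1$. By \eqref{split} and \eqref{basic},
\[
\log[Q]_{d_{\e,b}} \doteq_{c(\e)} \e\langle Q\rangle_{U} \doteq_{2\e} \e U(x,y).
\]
The same holds for $(\e',b')$. Therefore
\[
\e'U'(x,y) \leq \log\eta\big(C(\e)e^{\e U(x,y)}\big)+c(\e').
\]
When $|xy| < 3$ we have $U'(x,y) < 3$. Thus a bound on $U(x,y)$ always gives a bound on $U'(x,y)$.

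For arbitrary $x,y$, take the points $x_{*},y_{*}$ of Lemma \ref{lem:descent}. Since $U(x_*,y_*) \leq c(\e)$, we get $U'(x_{*},y_{*}) \leq c(\e,\e',\eta)$. As $U'$ is a metric that does not exceed the metric of $X$,
\[
U'(x,y) \leq |xx_{*}|+U'(x_{*},y_{*})+|y_{*}y| \leq U(x,y)+c(\e,\e',\eta).
\]
The same argument for the inverse map gives the opposite inequality, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
We may take $\e = 1$. Lemma \ref{lem:low} gives (1)$\Rightarrow$(2), and Proposition \ref{prop:base} gives (2)$\Rightarrow$(3). Under (3), inequality \eqref{strong} for chains of two links shows that $X$ is $\log(2N)$-hyperbolic, so Proposition \ref{prop:harnack} gives (5). Clearly (5)$\Rightarrow$(4), and Proposition \ref{prop:thin} gives (4)$\Rightarrow$(1).

Theorem \ref{thm:main} gives (3)$\Rightarrow$(6). Conversely, under (6) it gives $J_{b} \doteq_{c} J_{x}$ with $c$ independent of $b \in \B(X)$ and $x \in X$. Evaluating at $(x,y)$ and using \eqref{Jprops}, we obtain $J_{b}(x,y) \leq c$. This is (3).

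Finally, if (1) holds with constants $\delta$ and $M$, then Lemma \ref{lem:low} and Proposition \ref{prop:base} give \eqref{strong} for all $b$ with $N = 2e^{5\delta}M$. Proposition \ref{prop:harnack} then gives the constant $C(\delta)M$ in (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:admissible} and \eqref{Jprops}, all defects with exponent at most $\e_{0}$ are bounded by $c(\delta,M,\e_{0})$. Theorem \ref{thm:main} now gives (1). It also shows that the map is quasim\"obius exactly when $J_{\e',b'}$ is bounded, which is (2).

For (3), let $\eta$ be a control function, so that $\e,\e' \in I(X)$. For $x \in X$ the composition
\[
X_{\e,x} \to X_{\e,b} \to X_{\e',b'} \to X_{\e',x}
\]
has the control function $\eta_1(t) = C\eta(Ct)$, with $C$ independent of $x$. Along a geodesic $\gamma$ starting at $x$ we have
\[
d_{\e,x}(\gamma(s),\gamma(t)) = \e^{-1}|e^{-\e s}-e^{-\e t}|.
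\]
The upper bound comes from integration, and the lower bound holds because $\rho_{\e,x}/\e$ is a weight. The same formula holds for $\e'$. Since $X$ contains arbitrarily long geodesics and cross-ratios are invariant under scaling, $\eta_1$ is a control function for the map $s \mapsto s^{\e'/\e}$ of $(0,\infty)$. Quadruples of cross-ratio $t$ that shrink homothetically to the point $1$ give $\eta_1(t) \geq t$. The quadruples $(s,1,t,1/s)$ with $s \to 0$ give $\eta_1(t) \geq t^{\e'/\e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
The defects are bounded, so Lemma \ref{lem:formula} gives $D \asymp \theta$ and $d(x,y) \asymp \theta(x,y)\min\{1,|xy|\}$ for both $(\e,b)$ and $(\e,b_z)$. The weight $\rho_{\e,b}/\e$ equals $1/\e$ at $z$, and hence
\[
1+d_{\e,b}(x,z) \asymp D_{\e,b}(x,z) \asymp \theta_{\e,b}(x,z).
\]
The second comparison now follows from \eqref{invert}.

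The ray $\gamma$ has finite $\rho_{\e,z}$-length, so the points $z_{n} = \gamma(n)$ do converge to a point $\omega$ of the completion. We have $b = \lim(b_{z_{n}}-|zz_{n}|)$. Applying \eqref{invert} to the function $b_z$ and the point $z_n$ gives
\[
\theta_{\e,b}(x,y) = \lim_{n \to \infty}\frac{\theta_{\e,z}(x,y)}{\theta_{\e,z}(x,z_{n})\theta_{\e,z}(y,z_{n})}.
\]
For large $n$ we have $\theta_{\e,z}(x,z_{n}) \asymp d_{\e,z}(x,z_{n})$, and the latter tends to $d_{\e,z}(x,\omega)$. The same holds for $y$, and the first comparison follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By Theorem \ref{thm:admissible}, $\e$ is admissible exactly when \eqref{strong} holds for one distance function. Inequality \eqref{strong} implies \eqref{weak}, so Lemma \ref{lem:weakstrong} gives (1).

Suppose that $\e\delta \leq \log 2$. Then (F4) applies to $\theta_{\e,z}$, redefined to be zero on the diagonal. This gives \eqref{strong} with $N = 4$ when $x_0 \neq x_n$, and \eqref{theta} covers the case $x_0 = x_n$. After multiplying its metric by $\e$ the space $X$ is $(\log 2)$-hyperbolic, so Proposition \ref{prop:harnack} gives a universal GH constant. Nica and \v{S}pakula \cite{NS16} proved that $\mathbb{H}^{2}$ is $(\log 2)$-hyperbolic. With Example \ref{ex:plane} this shows that $I(\mathbb{H}^{2}) = (0,1]$ and that $\log 2$ cannot be increased. This proves (2) and the first half of (4).

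A visual metric with parameter $\e$ exists exactly when \eqref{strong} holds for $\theta_{\e,z}$ on $\p X$: one direction is the triangle inequality, and for the other we take the infimum of the sums over chains. So (3) follows from Lemma \ref{lem:boundary}. The space $Y$ of Example \ref{ex:cantor} has $\e_{*}(Y) \geq 1$ and $1 \notin I(Y)$. By (1) and \eqref{Jprops} we have $I(Y) = (0,1)$, which completes (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plip}]
Let $f:\Omega \to \Omega'$ be the given map and let $\gamma$ be a compact rectifiable curve in $\Omega$, parametrized by arclength. By \eqref{plip} the curve $f \circ \gamma$ is Lipschitz, with speed at most $Ld_{\Omega'}(f(\gamma(s)))/d_{\Omega}(\gamma(s))$. So $f$ multiplies quasihyperbolic lengths by at most $L$, and so does $f^{-1}$.

Identify $\Omega'$ with $\Omega$ by means of $f$, and use primes for the objects that come from $\Omega'$. Then $k' \asymp_{L} k$. Put $\beta = AL$. By Lemma \ref{lem:ku},
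\[
u' \leq k' \leq Lk \leq \beta u+c, \qquad \text{and likewise} \qquad u \leq \beta u'+c,
\]
with $c = c(A,L)$. Lemmas \ref{lem:u} and \ref{lem:ku} allow us to apply Lemma \ref{lem:centers} to $u$ and $u'$. If the sign it gives for $Q$ is positive, then $\langle Q\rangle_{u'} \leq \beta\langle Q\rangle_{u}+c$. If it is negative, then $\langle Q\rangle_{u'} \leq \beta^{-1}\langle Q\rangle_{u}+c$. Lemma \ref{lem:compare}, with $\alpha = \beta^{-1}$, gives the stated control function. Example \ref{ex:tree} shows that neither exponent can be improved.
\end{proof}

\end{document}
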